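\documentclass{article}

\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{define}{Definition}[section]
\newtheorem{thm}[define]{Theorem}
\newtheorem{lemma}[define]{Lemma}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Blocker size without a rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Large induced matchings are the only reason for a hereditary class of graphs
  to have superpolynomially many maximal independent sets.
  Ding proved an analogue for the circuits of matroids,
  and Yolov for clutters of bounded rank,
  with matching minors in place of induced matchings.
  The degree of Yolov's polynomial is exponential in the rank.

  We give polynomial bounds that do not involve the rank.
  A \emph{corona} is a complete graph with a pendant edge at every vertex.
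  We show that every minimal transversal in a minor-closed class of clutters
  is forced by a bounded number of its private edges
  if and only if the class omits a matching and a corona.
  Hence a minor-closed class that omits a corona has blockers of polynomial size
  exactly when it omits a matching.
  For ideal clutters, binary clutters and matroid ports we obtain
  \[
  2^{\mu} \le |b(\cH)| \le (1+\|\cH\|)^{O(\mu^3)},
  \]
  where $\mu$ is the size of a largest matching minor
  and $\|\cH\|$ is the total size of the edges.
  A further theorem contains both our dichotomy and the one for bounded rank.

  In all these cases the blocker can be computed in polynomial time.
  This gives polynomial cases of Set Cover and of SAT
  with clauses of unbounded length.
\end{abstract}

\section{Introduction}
\subsection{Previous work}
The matching $kK_2$, which consists of $k$ disjoint edges of size two,
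has $2^k$ maximal independent sets.
Farber \cite{farber}, for $k=2$, and Balas and Yu \cite{balas_yu}, for all $k$,
showed that an $n$-vertex graph with no induced $kK_2$
has only $n^{O(k)}$ of them.
Alekseev \cite{alekseev} bounded their number
by the number of induced matchings.

The corresponding question for hypergraphs asks when the \emph{blocker}
$b(\cH)$, the family of minimal transversals of a clutter $\cH$,
has size polynomial in $\|\cH\| := \sum_{S \in \cH}|S|$.
Equivalently, it asks when a short monotone DNF has a short CNF.
This is known to happen for regular Boolean functions \cite{peled_simeone}
and for systems of polynomially many monotone linear inequalities \cite{begkm}.
Ding \cite{ding} proved that it happens
for the circuits of the matroids in a minor-closed class
if and only if the class omits a direct sum of copies of $U_{1,2}$,
whose circuits form a matching.

Yolov \cite{yolov} proposed matching minors as the general obstruction.
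He proved that a clutter with no $(k+1)K_2$ minor
and with \emph{rank} (largest edge size) $r$ satisfies
\[
|b(\cH)| \le \sum_{m=0}^{k(2r-3)2^{r-2}} \binom{|\cH|}{m}\binom{r}{2}^m.
\]
He remarks that a minor-closed class has polynomial blockers
exactly when it omits a matching,
but the inequality yields this only for classes of bounded rank.
His algorithms for minor-matching hypertree width \cite{yolov_width}
carry the same restriction,
and he leaves open there whether it is necessary.

\subsection{New results}
We replace the bound on the rank by a second excluded minor,
which is again a graph.
Together the two graphs characterise a structural property
that is stronger than having a small blocker.

\begin{define} [Clutter and Minor]
  A \emph{clutter} $\cH$ on a finite set $V$ is a family
  of pairwise incomparable non-empty subsets of $V$, called \emph{edges}.
  A subset of $V$ is \emph{dependent} if it contains an edge,
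  and \emph{independent} otherwise.
  Let $C, D \subseteq V$ be disjoint, with $C$ independent.
  The \emph{minor} obtained by \emph{contracting} $C$ and \emph{deleting} $D$
  is the clutter on $V \setminus (C \cup D)$ in which $X$ is dependent
  if and only if $X \cup C$ is dependent in $\cH$.
  We write $\mu(\cH)$ for the largest $k$ such that $\cH$ has a $kK_2$ minor.
\end{define}

\begin{define} [Corona]
  The \emph{corona} $Q_t$ is the graph on $u_1, v_1, \ldots, u_t, v_t$
  with the edges $u_iv_i$ for all $i$ and $u_iu_j$ for all $i \ne j$.
\end{define}
\noindent
For instance, $Q_2$ is the four-vertex path $P_4$.

The sets of $b(\cH)$ are the complements of the maximal independent sets.
If $T \in b(\cH)$, then each $u \in T$ has a \emph{private edge},
that is an edge $S$ with $S \cap T = \{u\}$.

\begin{define} [Certificate]
  The set of vertices \emph{forced} by an independent set $W$ is
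  \[
  \partial W := \{u \in V : W \cup \{u\} \text{ is dependent}\}.
  \]
  A \emph{certificate} of $T \in b(\cH)$ is a family
  $S_1, \ldots, S_m$ of private edges of vertices of $T$ such that
  $T = \partial\big((S_1 \cup \cdots \cup S_m) \setminus T\big)$.
  Let $c(\cH)$ be the least $c$ such that every $T \in b(\cH)$
  has a certificate with at most $c$ edges.
\end{define}
\noindent
We can recover $T$ from a certificate
in which the vertex of $T$ is marked on each edge.
Therefore
\begin{equation}
  \label{eq:count}
  |b(\cH)| \le \sum_{m=0}^{c(\cH)} \binom{\|\cH\|}{m} \le (1+\|\cH\|)^{c(\cH)}.
\end{equation}

Our main theorem determines when certificates are bounded.

\begin{thm}
  \label{thm:main}
  Suppose $\cC$ is a minor-closed class of clutters.
  Then $c(\cH)$ is bounded on $\cC$ if and only if
  $kK_2 \notin \cC$ and $Q_t \notin \cC$ for some $k$ and $t$.

  In particular, if $\cC$ omits a corona, then $|b(\cH)|$ is bounded on $\cC$
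  by a polynomial in $\|\cH\|$ if and only if $\cC$ omits a matching.
\end{thm}

Many classical classes omit a very small corona.
Binary clutters, threshold clutters,
and the circuits, bases and ports of matroids have no $P_4$ minor
(see \cite{seymour} for ports).
Thus Ding's theorem is a special case of Theorem~\ref{thm:main}.
A clutter is \emph{ideal} if all vertices of the polyhedron
\[
P(\cH) := \Big\{x \in \mathbb{R}^V_{\ge 0} :
\sum_{v \in S} x_v \ge 1 \text{ for all } S \in \cH\Big\}
\]
are integral.
Minors of ideal clutters are ideal and the triangle is not \cite{cornuejols},
so ideal clutters have no $Q_3$ minor.
For all these classes the degree of our bound is polynomial in $\mu$.

\begin{thm}
  \label{thm:ideal}
  There is an absolute constant $K$ such that every clutter $\cH$
  that is ideal or $P_4$-minor-free satisfies
  \[
  2^{\mu(\cH)} \le |b(\cH)| \le (1+\|\cH\|)^{K\mu(\cH)^3}.
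  \]
\end{thm}
\noindent
The exponent must be at least $\mu$, as $\mu$ large disjoint edges show.
Also $\|\cH\|$ cannot be replaced by $|V|$:
the $n$-subsets of a $2n$-set have neither a $2K_2$ nor a $P_4$ minor.

We do not settle whether omitting a matching alone
gives a polynomial blocker.
Theorem~\ref{thm:padding} below weakens the hypothesis on coronas
far enough to include all classes of bounded rank.
Lemma~\ref{lem:example} shows that the remaining case
cannot be handled by a bound in terms of a chosen family of private edges.

\section{Notation and preliminaries}
We write $[n]$ for $\{1, \ldots, n\}$,
and $X + v$ and $X - v$ for $X \cup \{v\}$ and $X \setminus \{v\}$.
Given vertices $v_1, \ldots, v_s$ and $E \subseteq [s]$,
we put $v_E := \{v_i : i \in E\}$.

A \emph{selector} of disjoint pairs $L_1, \ldots, L_k$
is a set consisting of one vertex of each pair.
The following facts are immediate from the definitions,
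and we use them without reference.

\begin{lemma} [Basic properties]
  Let $\cH$ be a clutter on $V$.
  \begin{enumerate}
  \item
    Disjoint pairs $L_1, \ldots, L_k$ form a $kK_2$ minor if and only if
    there is a set $W$, disjoint from them, such that
    every $W \cup L_i$ is dependent
    and $W \cup Z$ is independent for every selector $Z$.
    No two of the sets $W \cup Z$ lie in a common independent set,
    so $|b(\cH)| \ge 2^{\mu(\cH)}$.
  \item
    If $T \in b(\cH)$ and $W \subseteq W' \subseteq V \setminus T$, then
    $\partial W \subseteq \partial W' \subseteq \partial(V \setminus T) = T$.
  \item
    If $T \in b(\cH)$ and $\partial Y = T$,
    then every independent set $J \supseteq Y$ is disjoint from $T$
    and satisfies $\partial J = T$.
  \end{enumerate}
\end{lemma}

We use von Neumann's minimax theorem
and Ramsey's theorem for hypergraphs.
For ideal clutters we also need a result of
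Abdi, Cornu\'ejols, Dadush and Dalirrooyfard \cite[Section 2]{acdd}.
Here $h$ is the binary entropy function.

\begin{lemma} [\cite{acdd}]
  \label{lem:acdd}
  If the convex hull of $\mathcal{Z} \subseteq \{0,1\}^d$
  contains $[\frac13, \frac23]^d$,
  then $|\mathcal{Z}| \ge 2^{(1-h(1/3))d}$.
  Consequently, by the Sauer--Shelah lemma,
  $\mathcal{Z}$ projects onto $\{0,1\}^J$
  for some $J \subseteq [d]$ with $|J| \ge d/100$.
\end{lemma}

\section{Outline of the results}
The proofs go through a relaxation of a matching minor
in which only $s+1$ of the $2^s$ selectors have to be independent.

\begin{define} [Spider]
  A \emph{spider} in $\cH$ consists of a set $W$, its \emph{base},
  and disjoint pairs $\{u_1, v_1\}, \ldots, \{u_s, v_s\}$ outside $W$,
  its \emph{legs}, such that
  \begin{enumerate}
  \item $W + u_i + v_i$ is dependent for each $i$,
  \item $(W + u_i) \cup v_{[s]-i}$ is independent for each $i$,
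  \item $W \cup v_{[s]}$ is independent.
  \end{enumerate}
  The \emph{minor of the spider} is obtained by contracting $W$
  and deleting all other vertices outside the legs.
  Let $\sigma(\cH)$ be the largest number of legs of a spider in $\cH$.
\end{define}

\begin{thm} [Certificate theorem]
  \label{thm:certificate}
  Every clutter $\cH$ satisfies $c(\cH) \le 36\sigma(\cH)^3$.
\end{thm}
\noindent
The converse holds after passing to a minor.

\begin{lemma}
  \label{lem:converse}
  If $\cF$ is the minor of a spider with $s$ legs, then $c(\cF) \ge s$.
  In particular, $c(sK_2) \ge s$ and $c(Q_s) \ge s$.
\end{lemma}
\begin{proof}
  The set $v_{[s]}$ is a maximal independent set of $\cF$,
  so $u_{[s]} \in b(\cF)$.
  By condition 2, the only private edge of $u_i$ is the leg $\{u_i, v_i\}$,
  and $\partial v_E = u_E$ for each $E \subseteq [s]$.
  So a certificate needs all legs.
\end{proof}

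The next theorem identifies the unavoidable minors of a large spider.

\begin{thm} [Spider theorem]
  \label{thm:spider}
  Suppose $\cH$ has a spider with $s$ legs.
  \begin{enumerate}
  \item
    If $s$ is large enough in terms of $k$ and $t$,
    then $\cH$ has a $Q_t$ minor or $k$ of the legs form a matching minor.
  \item
    If $\cH$ is $P_4$-minor-free, then all the legs form a matching minor.
  \item
    If $\cH$ is ideal, then at least $s/200$ of the legs form a matching minor.
  \end{enumerate}
\end{thm}
\noindent
Theorems~\ref{thm:main} and~\ref{thm:ideal} follow from these three statements
and~(\ref{eq:count}).

Large spiders can be allowed,
provided the edges behind their legs do not have a large common part.

\begin{define} [Padded spider]
  A spider is \emph{$r$-padded} if there is a set $R \subseteq W$ of size $r$
  such that, for each $i$, every edge inside $W + u_i + v_i$ contains $R$.
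\end{define}

\begin{thm} [Padding theorem]
  \label{thm:padding}
  For all positive integers $k$, $r$ and $s$ there is a constant $c$
  with the following property.
  If $\mu(\cH) \le k$ and $\cH$ has no $r$-padded spider with $s$ legs,
  then $|b(\cH)| \le (1+\|\cH\|)^c$,
  and $b(\cH)$ can be computed in polynomial time.
\end{thm}
\noindent
The hypothesis on spiders holds if the rank is at most $r+1$,
and more generally if no $s$ edges have $r$ common vertices,
after adjusting the constants.
By the spider theorem it also holds, for a suitable $s$,
if a matching and a corona are excluded.
So Theorem~\ref{thm:padding} contains the dichotomies of Balas and Yu,
of Ding, of Yolov and of Theorem~\ref{thm:main},
although with worse exponents.

Finally we explain the limits of the method.
Our proof of the certificate theorem allows the private edges
to be prescribed in advance, and gives
\begin{equation}
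  \label{eq:uniform}
  |b(\cF) \cap b(\cH)| \le
  \Big(1+\sum_{S \in \cH_\cF}|S|\Big)^{36\sigma(\cH)^3}
  \qquad\text{for every } \cF \subseteq \cH,
\end{equation}
where $\cH_\cF$ is the family of all edges of $\cH$
that are private for some $T \in b(\cF) \cap b(\cH)$.
Indeed, the certificates of these transversals use only edges of $\cH_\cF$.
No inequality of this kind holds with a function of $\mu(\cH)$ as the exponent.
The example uses an exponential potential
in the manner of Erd\H{o}s and Selfridge \cite{erdos_selfridge}.

\begin{lemma}
  \label{lem:example}
  For all large $n$ there is a clutter with no $4K_2$ minor
  in which some $2^n$ minimal transversals
  have only $2n^2$ private edges between them, each of size $n+1$.
\end{lemma}
\begin{proof}
  Take disjoint \emph{classes} $A_1, B_1, \ldots, A_n, B_n$ of size $n$.
  Put $\psi(a, b) := \min(a,1)2^b$ and
  \[
  \phi(X) := \sum_{i=1}^n \big(
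  \psi(|X \cap A_i|, |X \cap B_i|) + \psi(|X \cap B_i|, |X \cap A_i|)\big).
  \]
  Declare $X$ dependent if $\phi(X) \ge 2^n+2$.
  Let $I$ be one of the $2^n$ unions of one class for each $i$.
  It is independent, since $\phi(I) = n$.
  Let $u \notin I$, say $u \in B_i$.
  Then $A_i + u$ is dependent,
  while any subset of $I+u$ that does not contain $A_i+u$
  has $\phi \le 2^{n-1}+n+1$ and is independent.
  So the complement of $I$ is a minimal transversal
  and $A_i+u$ is the only private edge of $u$.

  Suppose that four pairs form a matching minor after contracting $W$.
  Put $\Delta(X) := \phi(W \cup X) - \phi(W)$ and $\delta := 2^n+2-\phi(W)$.
  Vertices of different pairs lie in different classes.
  Otherwise exchanging them would turn a pair into part of a selector
  without changing $\phi$.
  From the form of $\psi$ we have
  $\Delta(\{x,y\}) \le 2\Delta(\{x\}) + 2\Delta(\{y\})$,
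  so each pair contains a vertex $x$ with $\Delta(\{x\}) \ge \delta/4$.
  Let $Z$ be a selector formed by such vertices.
  It has at most one vertex in each class,
  and $\psi$ is a product of two non-decreasing functions.
  Hence $\Delta(Z) \ge \sum_{x \in Z}\Delta(\{x\}) \ge \delta$,
  and $W \cup Z$ is dependent, a contradiction.
\end{proof}

\section{Certificate, Spider and Padding theorems}
Given $T \in b(\cH)$, we take a minimal set $Y$ that forces $T$
and try to cover it by a few private edges.
In a graph each vertex of $Y$ has a private neighbour in $T$,
and these pairs already form a spider.
In a clutter the edge that makes one vertex of $Y$ necessary
may use many other vertices of $Y$.

The next lemma deals with this.
Its second step, a leave-one-out argument followed by minimax,
is a standard device;
compare \cite{gartner_welzl} and \cite{moran_yehudayoff}.
On its own that step gives a fractional cover,
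and rounding it would lose a factor of $\log |Y|$.
The first and third steps avoid this loss.

\begin{lemma} [Covering lemma]
  \label{lem:covering}
  Let $s \ge 1$ and $U \subseteq V$.
  Suppose $Y$ is an independent set
  that is minimal subject to $U \subseteq \partial Y$.
  For each $u \in U$ fix $W_u \subseteq Y$ such that $W_u + u$ is dependent.
  Then
  \begin{enumerate}
  \item[(a)]
    $Y$ is the union of at most $36s^3$ of the sets $W_u$, or
  \item[(b)]
    there is a spider with base $W \subseteq Y$ and $s+1$ legs $\{u_i, v_i\}$
    such that $u_i \in U$, $v_i \in Y$ and $|Y \setminus W| \le 7s^3$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose both fail. In particular $Y$ and $U$ are non-empty.
  To exhibit a spider as in (b) it is enough to check conditions 1 and 2.
  They imply that the legs are disjoint from each other and from $W$,
  and condition 3 holds because $Y$ is independent.

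  Call $C \subseteq Y$ a \emph{cut} of $u \in U$
  if $(Y \setminus C) + u$ is independent.
  Supersets of cuts are cuts, and every cut of $u$ meets $W_u$.
  By the minimality of $Y$, for each $v \in Y$ we can fix $u(v) \in U$
  of which $\{v\}$ is a cut.
  For $B \subseteq U$ put $W_B := \bigcup_{u \in B}W_u$.
  We say that $B$ \emph{controls} $u$
  if $W_B$ meets every cut of $u$ of size at most $s$.
  Put $\ell := 2s(2s+1)+1$.

  \medskip\noindent
  \emph{Step 1. In every sequence $u_1, \ldots, u_\ell$ of elements of $U$,
  some term is controlled by the set of the other terms.}

  Otherwise each $u_i$ has a cut $C_i$ of size at most $s$
  that misses $W_{u_j}$ for all $j \ne i$.
  Write $C_A := \bigcup_{j \in A}C_j$.
  For $A \subseteq [\ell]-i$ let
  \[
  p_i(A) := \min\{|C| : C \subseteq C_i
  \text{ and } C \cup C_A \text{ is a cut of } u_i\}.
  \]
  This does not increase as $A$ grows.
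  Since $C_A$ misses $W_{u_i}$, we have $1 \le p_i(A) \le s$.

  Choose $j \in \{0, \ldots, 2s-1\}$ uniformly,
  and then uniformly random disjoint sets $A, D \subseteq [\ell]$
  with $|A| = j(2s+1)$ and $|D| = 2s+2$.
  Call $i \in D$ \emph{stable} if $p_i(A) = p_i(A \cup (D-i))$.
  If $i$ is a uniform element of $D$,
  the triple $(i, A, D-i)$ can also be generated as follows.
  Choose $i \in [\ell]$ uniformly
  and split $[\ell]-i$ at random into $2s$ ordered groups of size $2s+1$.
  Let $A$ be the union of the first $j$ groups and $D-i$ the next group.
  As the groups are added one by one, $p_i$ drops at most $s-1$ times.
  So $i$ is stable with probability at least $1/2$,
  and we can fix $A$, $D$ and a set $E \subseteq D$ of $s+1$ stable indices.

  For $i \in E$ let $C_i' \subseteq C_i$ attain $p_i(A)$,
  and pick $v_i \in C_i'$. Put
  \[
  W := Y \setminus \Big(C_A \cup \bigcup_{i \in E}C_i'\Big).
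  \]
  By stability, $N_i := C_{A \cup (D-i)} \cup (C_i' - v_i)$
  is not a cut of $u_i$.
  As $Y \setminus (W + v_i) \subseteq N_i$,
  the set $W + u_i + v_i$ is dependent.
  Moreover $v_i \notin C_{A \cup (D-i)}$,
  since otherwise $N_i$ would contain the cut $C_A \cup C_i'$.
  Applying this to the other indices of $E$,
  we see that $W \cup v_{E-i}$ misses the cut $C_A \cup C_i'$.
  Hence $(W + u_i) \cup v_{E-i}$ is independent.
  Finally $|Y \setminus W| \le s\ell \le 7s^3$,
  so (b) holds, a contradiction.

  \medskip\noindent
  \emph{Step 2. There is a random set $B \subseteq U$ of size at most $4s(2s+1)$
  that controls each $u \in U$ with probability at least $1/2$.}

  Let $\pi$ be a probability distribution on $U$,
  and draw $2(\ell-1) = 4s(2s+1)$ independent samples from it.
  By Step 1, at most $\ell-1$ of them are not controlled by the rest.
  By symmetry, the last sample is controlled by the rest
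  with probability at least $1/2$.
  So for every $\pi$ some set of size at most $4s(2s+1)$
  controls a set of vertices of $\pi$-measure at least $1/2$.
  The minimax theorem gives the claim.

  \medskip\noindent
  \emph{Step 3. Independent copies of $B$ produce a spider.}

  Let $B_1, \ldots, B_{2s+2}$ be independent copies of $B$,
  and fix a linear order on $Y$.
  Since $4s(2s+1)^2 \le 36s^3$ and (a) fails,
  no $2s+1$ of the sets $W_{B_j}$ cover $Y$.
  Let $v_i$ be the first vertex of $Y \setminus \bigcup_{j \ne i}W_{B_j}$,
  and let $u_i := u(v_i)$.
  Then $u_i$ is independent of $B_i$ as a random variable,
  so $B_i$ controls $u_i$ with probability at least $1/2$.
  Fix an outcome in which this happens for all $i$ in a set $E$ of size $s+1$.

  Let $i \in E$.
  As $\{v_i\}$ is a cut of $u_i$, we have $v_i \in W_{B_i}$,
  whereas $v_{E-i}$ misses $W_{B_i}$.
  So the vertices $v_i$, $i \in E$, are distinct.
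  Put $W := Y \setminus v_E$.
  The set $v_{E-i}$ has size $s$ and misses $W_{B_i}$,
  so it is not a cut of $u_i$.
  This says that $W + u_i + v_i$ is dependent.
  On the other hand $(W + u_i) \cup v_{E-i} = (Y - v_i) + u_i$ is independent.
  Again (b) holds, a contradiction.
\end{proof}

\begin{proof} [Proof of the Certificate Theorem~\ref{thm:certificate}]
  An edge with at least two vertices gives a spider with one leg.
  So if $\sigma(\cH) = 0$,
  the only minimal transversal is $\partial\emptyset$ and $c(\cH) = 0$.
  Now let $s := \sigma(\cH) \ge 1$ and $T \in b(\cH)$.
  Choose $Y \subseteq V \setminus T$ minimal with $\partial Y = T$.
  For each $u \in T$ choose an edge $S_u \subseteq Y+u$;
  it is a private edge of $u$.
  Apply Lemma~\ref{lem:covering} with $U = T$ and $W_u = S_u - u$.
  Outcome (b) is impossible,
  and outcome (a) gives a certificate with at most $36s^3$ edges.
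\end{proof}

\begin{proof} [Proof of the Spider Theorem~\ref{thm:spider}]
  We may replace $\cH$ by the minor of the spider,
  so that the base is empty and the legs partition $V$.

  \medskip\noindent
  \emph{Part 1.}
  A word of length $j$ in the letters $\mathsf{u}$ and $\mathsf{v}$,
  placed on legs $i_1 < \cdots < i_j$,
  specifies one vertex in each of these legs. Put
  \[
  w(p, g) := \mathsf{v}^g(\mathsf{u}\mathsf{v}^g)^p,
  \qquad g_1 := k, \qquad g_{j+1} := (t+1)(g_j+1),
  \]
  and let $\ell$ be the length of $w(k, g_k)$.
  By Ramsey's theorem, if $s$ is large we can keep $\ell$ legs
  on which the independence of a specified set depends only on the word.
  We may then speak of independent words of length at most $\ell$.
  Every subsequence of an independent word is independent.

  Let $p_j$ be the largest $p \le k$ such that $w(p, g_j)$ is independent.
  Words with one letter $\mathsf{u}$ are independent,
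  so $k \ge p_1 \ge \cdots \ge p_k \ge 1$.
  Every word of length $k$ is a subsequence of $w(k, k)$.
  Hence if $p_1 = k$, any $k$ of our legs form a matching minor.

  Otherwise $p_j = p_{j+1} =: p < k$ for some $j$.
  Put $g := g_j$ and place on our legs the pattern
  \[
  \mathsf{v}^g(\mathsf{u}\mathsf{v}^g)^{p-1}(\ast\,\mathsf{v}^g)^t.
  \]
  Contract the vertices specified by its letters,
  keep the $t$ legs marked by a star, and delete everything else.
  If at most one star is replaced by $\mathsf{u}$
  and the others by $\mathsf{v}$,
  we get a subsequence of $w(p, g_{j+1})$, which is independent.
  If two stars are replaced by $\mathsf{u}$ and the others are omitted,
  we get a word containing $w(p+1, g_j)$, which is dependent.
  The legs are dependent too, so the minor is $Q_t$.

  \medskip\noindent
  \emph{Part 2.}
  Suppose some selector is dependent,
  and take one, $Z$, with as few vertices of $u_{[s]}$ as possible.
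  It contains at least two of them, say $u_i$ and $u_j$.
  Contract $Z - u_i - u_j$
  and delete the other vertices outside these two legs.
  In the resulting minor $u_iv_i$, $u_jv_j$ and $u_iu_j$ are dependent,
  while $u_iv_j$, $v_iu_j$ and $v_iv_j$ are independent.
  So it is $P_4$, a contradiction.

  \medskip\noindent
  \emph{Part 3.}
  Let $F$ be the face of $P(\cH)$ on which $x_{u_i} + x_{v_i} = 1$ for all $i$.
  As $\cH$ is ideal, $F$ is the convex hull of the incidence vectors
  of the selectors that are transversals.
  Every edge has at least two vertices,
  so $(\frac12, \ldots, \frac12) \in F$.
  Write this point as a convex combination of such selectors,
  and let $Z$ be one with a positive coefficient.
  Then $Z$ meets every edge of size two exactly once.
  One of $u_{[s]} \cap Z$ and $u_{[s]} \setminus Z$ has size $d \ge s/2$.
  Keep the corresponding $d$ legs and delete the rest.

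  The new clutter is ideal and has no edge $u_iu_j$.
  So all its edges, apart from the legs, have size at least three.
  Its face $F$ therefore contains every point with
  $x_{u_i} = 1 - x_{v_i} \in [\frac13, \frac23]$ for all $i$.
  By Lemma~\ref{lem:acdd} there are at least $d/100$ legs
  on which every selector extends to a selector of all $d$ legs
  that is a transversal.
  Taking complements, every selector of these legs is independent,
  so they form a matching minor.
\end{proof}

For the padding theorem we combine the covering lemma
with the method of Alekseev \cite{alekseev} and Yolov \cite{yolov}.
Chains, defined next, are a variant of Yolov's semi-matchings,
and $\cH_\Gamma$ is a variant of his expansion.
The difference is that we extend a chain
only when the covering lemma returns a large spider,
which leaves us a choice between many legs.
Fix $k$, $r$, $s$ and $\cH$ as in Theorem~\ref{thm:padding}.

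\begin{define} [Chain]
  Consider a sequence $\Gamma = (u_j, A_j, S_j)_{j=1}^d$,
  where $S_j \in \cH$, $u_j \notin A_j$,
  and the \emph{blocks} $P_j := A_j + u_j$ are disjoint subsets of $V$.
  Put $P := \bigcup_j P_j$ and $C := (\bigcup_j S_j) \setminus P$.
  A \emph{choice} is a union of one of the two sets $A_j$ and $\{u_j\}$
  for each $j$.
  We call $\Gamma$ a \emph{chain} if
  \begin{enumerate}
  \item
    for each $j$, $S_j \cap P_j = \{u_j, v_j\}$ for some $v_j \in A_j$,
  \item
    for each $j$, $S_j \cap (P \setminus P_j)$ has fewer than $r$ vertices
    and is contained in a choice,
  \item
    $C \cup Z$ is independent for every choice $Z$.
  \end{enumerate}
  Let $\cH_\Gamma$ be the clutter on $V \setminus (P \cup C)$
  in which $X$ is dependent if and only if
  $X \cup C \cup Z$ is dependent in $\cH$ for some choice $Z$.
\end{define}
\noindent
For the empty chain $\cH_\Gamma = \cH$.
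Every edge of $\cH_\Gamma$ has the form $S \setminus (P \cup C)$
with $S \in \cH$, so $\|\cH_\Gamma\| \le \|\cH\|$.

\begin{lemma}
  \label{lem:short}
  Every chain has length at most $3^rk$.
\end{lemma}
\begin{proof}
  For each $j$ independently, let $Z_j$ be $\emptyset$, $A_j$ or $\{u_j\}$,
  each with probability $1/3$, and put $Z := \bigcup_j Z_j$.
  Call $j$ \emph{good} if $Z_j = \emptyset$
  and $S_j \cap (P \setminus P_j) \subseteq Z$.
  By condition 2 this has probability at least $3^{-r}$,
  so some outcome has at least $3^{-r}d$ good indices.
  For good $j$ the set $C \cup Z \cup \{u_j, v_j\}$ contains $S_j$.
  By condition 3, the union of $C \cup Z$
  with any selector of the good pairs is independent.
  So the good pairs form a matching minor.
\end{proof}

\begin{lemma}
  \label{lem:extend}
  Suppose $\Gamma$ is a chain, $q := s2^{|P|}$ and $T \in b(\cH_\Gamma)$.
  Either $T$ has a certificate in $\cH_\Gamma$ with at most $36q^3$ edges,
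  or $\Gamma$ extends by a triple $(u, A, S)$ with $|A| \le 7q^3$
  to a chain $\Gamma'$, and there is a maximal independent set $I'$
  of $\cH_{\Gamma'}$ such that, in $\cH_\Gamma$,
  \begin{equation}
    \label{eq:decode}
    T = \partial\big(I' \cup A \cup (C' \setminus C)\big).
  \end{equation}
  Here $C'$ denotes the set $C$ of the chain $\Gamma'$.
\end{lemma}
\begin{proof}
  In $\cH_\Gamma$, take a minimal independent set $Y$ with $\partial Y = T$.
  Apply Lemma~\ref{lem:covering} with parameter $q$,
  as in the proof of Theorem~\ref{thm:certificate}.
  Outcome (a) gives the certificate.
  So suppose that $\cH_\Gamma$ has a spider as in (b),
  with base $W$ and $q+1$ legs.

  For each leg $L$ let $R_L$ be a minimal set that is contained in a choice
  and makes $W \cup C \cup R_L \cup L$ dependent in $\cH$.
  Some $s$ legs have the same set $R_L = R$.
  They form a spider in $\cH$ with base $W \cup C \cup R$.
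  By minimality, every edge inside $W \cup C \cup R \cup L$ contains $R$,
  for each of these legs $L$.
  The spider is not $r$-padded, so $|R| < r$.

  Let $L = \{u, v\}$ be one of these legs, with $u \in T$ and $v \in Y$.
  Let $S \subseteq W \cup C \cup R \cup L$ be an edge; it contains $L$.
  Put $A := Y \setminus W$, and append $(u, A, S)$ to $\Gamma$.
  The new block $A+u$ misses $P \cup C$, and hence all earlier edges $S_j$.
  We have $S \cap (A+u) = L$, $S \cap P = R$ and $C' = C \cup (S \cap W)$,
  so conditions 1 and 2 hold.
  Both $W \cup A = Y$ and $W + u$ are independent in $\cH_\Gamma$.
  This gives condition 3,
  and shows that $W \setminus S$ is independent in $\cH_{\Gamma'}$.

  Extend $W \setminus S$ to a maximal independent set $I'$ of $\cH_{\Gamma'}$.
  Then $I' \cup A \cup (S \cap W)$ is independent in $\cH_\Gamma$
  and contains $Y$, which proves~(\ref{eq:decode}).
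\end{proof}

\begin{proof} [Proof of the Padding Theorem~\ref{thm:padding}]
  We may assume that every vertex lies in an edge, so $|V| \le \|\cH\|$.
  Let $T \in b(\cH)$.
  Start with the empty chain and apply Lemma~\ref{lem:extend} repeatedly,
  each time continuing with the complement of $I'$ in $\cH_{\Gamma'}$.
  By Lemma~\ref{lem:short}, after at most $3^rk$ extensions
  we reach a chain $\Gamma$ and a certificate in $\cH_\Gamma$.
  Each extension increases $|P|$ by at most $7(s2^{|P|})^3+1$.
  So the final value of $|P|$ and the size of the certificate
  are bounded in terms of $k$, $r$ and $s$.

  There are polynomially many such chains and marked certificates,
  and $T$ is recovered from its pair
  by applying~(\ref{eq:decode}) backwards along the chain.
  To compute $b(\cH)$, decode all pairs
  and keep the results that are minimal transversals.
\end{proof}

\section{Applications}
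A small blocker need not be easy to find.
Kobayashi, Kurita and Wasa \cite{kkw} showed that,
under the Exponential Time Hypothesis,
no algorithm computes $b(\cH)$ in time polynomial
in the combined size of the input and the output.
Certificates give a direct algorithm.
Let $\cC_{k,t}$ be the class of clutters with no $kK_2$ and no $Q_t$ minor,
and let $c$ bound $c(\cH)$ on this class.
For every family of at most $c$ edges, each with a marked vertex,
let $W$ be the union of the edges with their marked vertices removed.
Output $\partial W$ if $W$ is independent
and $\partial W$ is a minimal transversal.
This lists $b(\cH)$ in polynomial time for $\cH \in \cC_{k,t}$.

The applications in \cite{yolov} therefore hold in $\cC_{k,t}$
with no restriction on the rank.
A transversal minimising any monotone cost function
can be found in polynomial time, which covers weighted Set Cover.
A CNF formula is satisfiable exactly when the clutter of its minimal clauses,
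viewed as sets of literals,
has a minimal transversal without complementary literals.
So SAT is polynomial whenever this clutter lies in $\cC_{k,t}$,
however long the clauses are.
The same conclusions hold under the hypotheses of Theorem~\ref{thm:padding}.

A second application is polyhedral.
If $\cH$ is ideal,
the vertices of $P(\cH)$ are the incidence vectors of the sets of $b(\cH)$.
By Theorem~\ref{thm:ideal} their number is at least $2^{\mu(\cH)}$
and at most $(1+\|\cH\|)^{O(\mu(\cH)^3)}$.
For bounded $\mu(\cH)$ the algorithm above enumerates them in polynomial time.

Finally we return to the question of rank in \cite{yolov_width}.
For $X \subseteq V$ let $\mu_\cH(X)$ be the largest size of a matching minor
all of whose edges meet $X$.
The Intersecting Minor-Matching Theorem of that paper
bounds the number of sets $T \cap X$, $T \in b(\cH)$,
by a polynomial whose degree depends on $\mu_\cH(X)$ and on the rank.
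Once a corona is excluded, the rank is not needed.

\begin{thm}
  For all $k$ and $t$ there is a constant $c$ with the following property.
  If $\cH$ has no $Q_t$ minor and $\mu_\cH(X) < k$,
  then one can compute in polynomial time
  a list of at most $(1+\|\cH\|)^c$ subsets of $X$
  that includes $T \cap X$ for every $T \in b(\cH)$.
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:spider} (1) there is $s = s(k,t) \ge 1$
  such that no spider has $s+1$ legs that all meet $X$.
  Given $T \in b(\cH)$, put $U := T \cap X$
  and choose $Y \subseteq V \setminus T$ minimal with $U \subseteq \partial Y$.
  Then $T \cap X = \partial Y \cap X$.
  By Lemma~\ref{lem:covering}, $Y$ is a union of at most $36s^3$ sets $S - u$
  with $u \in S \in \cH$.
  It suffices to list $\partial Y \cap X$ for all independent unions of this form.
\end{proof}

Suppose now that a $Q_t$-minor-free clutter is given
with a tree decomposition in which every edge lies in a bag
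and every bag $X$ has $\mu_\cH(X) < k$.
Compute the list of each bag,
and discard the sets that miss an edge contained in the bag.
If we pick one set from each list
so that adjacent bags agree on their common vertices,
the union is a transversal.
Every minimal transversal arises in this way.
Dynamic programming over the tree thus finds, for non-negative weights,
a transversal of minimum weight
and an independent set of maximum weight in polynomial time.

\end{document}
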